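\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\topic}[1]{\paragraph{#1.}}

\begin{document}

\title{Isomorphism of Face Lattices in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a canonical form and the automorphism group of the face
lattice of a convex polytope can be computed in time polynomial in the
number of faces, with an exponent that does not depend on the
dimension. Thus isomorphism and self-duality of face lattices are
decidable in polynomial time. In contrast, isomorphism of the graphs of
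simplicial $d$-polytopes is graph isomorphism complete for every fixed
$d\ge4$. These results settle the five cases left open in the
complexity table of Kaibel and Schwartz. For polytopes given by
vertex-facet incidences, we also lower the exponent in their running
time from $d^2/2$ to $\lfloor d/2\rfloor+\cO(1)$.
\end{abstract}

{\small\noindent\textsf{\textbf{MSC 2020:}} 52B05, 05C60, 20B40, 68Q25}

\section{Introduction}

\topic{Three descriptions of a polytope}
The combinatorial type of a convex polytope is the isomorphism type of
its \emph{face lattice}. The cost of comparing two types depends on
the input. An algorithm may receive the whole lattice, say as a Hasse
diagram, or only the \emph{vertex-facet incidences}, which determine
the lattice but can be exponentially smaller. A third description, the
\emph{graph} of vertices and edges, in general does not determine the
lattice.

We write $d$ for the dimension of a polytope, and $n$, $m$, and $f$
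for its numbers of vertices, facets, and faces. A \emph{flag} is a
maximal chain of a lattice. A problem is \emph{graph isomorphism
complete} if it is equivalent to graph isomorphism under polynomial
time many-one reductions. Standard facts on polytopes can be found
in~\cite{Ziegler}.

\topic{Earlier work}
Kaibel and Schwartz~\cite{KS} proved that combinatorial isomorphism of
polytopes given by incidences is graph isomorphism complete. They also
solved it in time $\cO(d^2\,2^{d^2}\min\{n,m\}^{d^2/2})$, and in time
$\cO(d!\,d^2n^2)$ for simple polytopes. Their classification left two
questions open.
\begin{enumerate}[(1)]
\item Can isomorphism of face lattices be decided in polynomial time
  when the dimension is not bounded? This was open also for simple and
  for simplicial polytopes.
\item How hard is isomorphism of the graphs of simplicial, or of
  arbitrary, polytopes of bounded dimension?
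\end{enumerate}
The first question also appears in the problem list of Kaibel and
Pfetsch~\cite{KPsurvey}, along with its special case of testing a face
lattice for self-duality. For input by incidences, self-duality is
graph isomorphism complete by a theorem of Tiwary and
Elbassioni~\cite{TE}.

An isomorphism is determined by the image of one flag, but there are
too many flags to try: the $d$-simplex has $2^{d+1}$ faces and $(d+1)!$
flags. General methods do not answer~(1) either. Babai's
algorithm~\cite{Babai} is quasipolynomial in~$f$, and a recent preprint
of Hajiaghayi and JafariRaviz~\cite{HJ} yields $f^{\cO(\log f)}$. For
simple polytopes one can use algorithms for graphs of bounded
degree~\cite{Luks82,GNS,HJ}. Since $d\le\log_2 f$, the fastest of them
gives $f^{\cO(\log\log f)}$.

\topic{Canonical forms and permutation groups}
A \emph{canonical form} for a class of lattices assigns to each
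member~$L$ an isomorphic lattice $C(L)$ on $\{1,\dots,|L|\}$, in such a
way that isomorphic members receive the same lattice. Our algorithm for
it belongs to the group theoretic tradition of Luks~\cite{Luks82} and
of Babai and Luks~\cite{BL}.

The closest earlier results concern subgroups of the symmetric
group~$S_k$. By halving the ground set repeatedly, Luks~\cite{Luks99}
solved coset intersection and hypergraph isomorphism in time
$2^{\cO(k)}$. Schweitzer and Wiebking~\cite{SW} canonized arbitrary
combinatorial objects over $k$ points in time $2^{\cO(k)}$ times a
polynomial in the size of the object. We borrow the halving recursion
from these papers, and from~\cite{SW} the idea of replacing a
substructure by the coset of its canonical labelings. For Boolean
lattices, our Proposition~\ref{prop:words} is essentially contained
in~\cite{SW}.

A general polytope offers no ground set of logarithmic size to be
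halved. We use instead that face lattices are relatively complemented.
This implies that every interval with $s$ elements can be cut into a
lower and an upper part with at most $\sqrt s$ elements each, and such
cuts are enough to run the recursion.

\topic{Overview}
In Sect.~\ref{sec:hard} we answer question~(2) by a short construction:
the problem is graph isomorphism complete in each dimension $d\ge4$
(Theorem~\ref{thm:hard}). Sect.~\ref{sec:poly} contains the main
result, a polynomial time canonical form for face lattices
(Theorem~\ref{thm:main}), which answers question~(1). That section ends
with the improved bound for input by incidences
(Theorem~\ref{thm:inc}).

\section{Hardness Results for Bounded Dimension}\label{sec:hard}

Fix $d\ge4$, and let $G$ be a graph on the nodes $1,\dots,k$, where
$k\ge3$. We build a simplicial $d$-polytope from~$G$ in two steps.

\begin{list}{}{}
\item[\emph{First step.}] Take the cyclic $d$-polytope with $2k+d-4$
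  vertices. In their order on the moment curve, call the vertices
  \[
    z_1,\dots,z_{d-4},\ a_1,b_1,\ a_2,b_2,\ \dots,\ a_k,b_k .
  \]
  Its graph is complete because $d\ge4$. By Gale's evenness condition,
  $W_{ij}=\{z_1,\dots,z_{d-4},a_i,b_i,a_j,b_j\}$ is the vertex set of a
  facet for all $i\ne j$.
\item[\emph{Second step.}] For each edge $ij$ of~$G$, place a new
  vertex $x_{ij}$ beyond the facet $W_{ij}$ and beneath all other
  facets. This keeps the polytope simplicial, and it keeps all old
  edges and all other facets. The neighbors of $x_{ij}$ are the
  elements of~$W_{ij}$.
\end{list}

Let $H_d(G)$ be the graph of the resulting polytope. It can be written
down in polynomial time. The polytope depends on the numbering of the
nodes of~$G$, but its graph does not.

\begin{proposition}\label{prop:hard}
Two graphs $G$ and $G'$ on at least three nodes are isomorphic if and
only if $H_d(G)$ and $H_d(G')$ are isomorphic.
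\end{proposition}

\begin{proof}
An isomorphism $\pi\colon G\to G'$ induces the isomorphism
$z_l\mapsto z_l$, $a_i\mapsto a_{\pi(i)}$, $b_i\mapsto b_{\pi(i)}$,
$x_{ij}\mapsto x_{\pi(i)\pi(j)}$.

For the converse we recover $G$ from the abstract graph $H_d(G)$. The
nodes $x_{ij}$ have degree~$d$, and all others have degree at least
$2k+d-5>d$. So we can recognize the set $X$ of the nodes $x_{ij}$. For
each node outside~$X$, record its set of neighbors in~$X$. The
resulting multiset consists of $d-4$ copies of~$X$ and, for each
node~$i$ of~$G$, two copies of $\{x_{ij}:ij\text{ an edge of }G\}$.
Deleting $d-4$ copies of~$X$ and halving all multiplicities leaves the
node-edge incidence matrix of~$G$, up to permutations of rows and
columns.
\end{proof}

\begin{theorem}\label{thm:hard}
For every fixed $d\ge4$, the isomorphism problem for graphs of
simplicial $d$-polytopes is graph isomorphism complete. Hence so is the
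problem for graphs of arbitrary $d$-polytopes.
\end{theorem}

For $d\le3$ the graphs are planar and the problem can be solved in
linear time~\cite{HW}, so the theorem covers every dimension in which
hardness can be expected. The construction is related to the
observation, attributed to Perles, that every graph is an induced
subgraph of the graph of a $4$-polytope. For a reduction one needs in
addition that the whole graph be an invariant of~$G$.

\section{Polynomiality Results for Arbitrary Dimension}\label{sec:poly}

We write $X\lessdot Y$ if $Y$ covers~$X$, and $0_I$, $1_I$ for the ends
of an interval~$I$. Call a finite graded lattice \emph{polytope-like}
if it has the following two properties.
\begin{enumerate}[(a)]
\item Whenever $A\lessdot X\lessdot B$, exactly one element other
  than~$X$ lies strictly between $A$ and~$B$. We denote it by
  $\delta(A,X,B)$.
\item Any two flags of an interval are linked by a sequence of flags of
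  that interval in which consecutive flags differ in one element.
\end{enumerate}
Intervals inherit these properties. Face lattices of polytopes are
polytope-like: they are graded, satisfy~(a), and their intervals are
again face lattices \cite[Thm.~2.7]{Ziegler}. Property~(b) follows by
induction, using vertex figures and the connectedness of the graph. The
proof of the main result uses nothing else about polytopes.

\begin{lemma}\label{lem:lattice}
Let $I$ be an interval of a polytope-like lattice.
\begin{enumerate}[(i)]
\item A subset of $I$ that contains a flag of~$I$ and is closed
  under~$\delta$ equals~$I$. In particular, two isomorphisms from $I$
  to another lattice coincide if they agree on a flag.
\item For every $F\in I$ we have $|[0_I,F]|\cdot|[F,1_I]|\le|I|$.
\item If $|I|\ge2$, then there are $F\lessdot F^+$ in $I$ such that
  $[0_I,F]$ and $[F^+,1_I]$ have at most $\sqrt{|I|}$ elements each.
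\end{enumerate}
\end{lemma}

\begin{proof}
(i) By (a) and (b) the subset contains all flags, hence all elements.
The set on which two isomorphisms agree is closed under~$\delta$.

(ii) Let $A\le F\le B$ in~$I$. We find $C\in I$ with $C\wedge F=A$ and
$C\vee F=B$. Since $C$ determines the pair $(A,B)$, this proves the
inequality. The existence of~$C$ is a special case of a theorem of
Bj\"orner~\cite{Bjorner}; we include the argument.

Choose $C$ maximal in $[A,B]$ subject to $C\wedge F=A$, and suppose
that $D=C\vee F$ is smaller than~$B$. Take a chain
$D=E_0\gtrdot E_1\gtrdot\dots\gtrdot E_r=C$ and an element $E_0'$ with
$D\lessdot E_0'\le B$. Put $E'_{i+1}=\delta(E_{i+1},E_i,E_i')$. Then
$E_i\lessdot E_i'\le B$ for all~$i$. As $E_i'=E_i\vee E'_{i+1}$ and
$E_i\le D$, the relation $E_i'\not\le D$ implies $E'_{i+1}\not\le D$.
Thus $E_r'$ covers $C$ and is not below~$D$. It follows that
$E_r'\wedge D=C$, and so $E_r'\wedge F=C\wedge F=A$. This contradicts
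the choice of~$C$.

(iii) Choose $F$ maximal with $|[0_I,F]|\le\sqrt{|I|}$. Then
$F\ne1_I$. If $F^+\in I$ covers~$F$, then $|[0_I,F^+]|>\sqrt{|I|}$, and
(ii) gives $|[F^+,1_I]|<\sqrt{|I|}$.
\end{proof}

\topic{Computing with automorphisms}
Up to and including Proposition~\ref{prop:words}, let $L$ be a
polytope-like lattice, and let $\Gamma\le\Aut(L)$ act on a nonempty
finite set~$\Omega$. The action on~$\Omega$ is arbitrary. The elements
of $L$ and of~$\Omega$ are numbered, and the words ``first'' and
``least'' refer to these numberings.

Maps are composed from right to left. Groups are stored by generators,
each with its action on $L$ and on~$\Omega$. A coset is stored by one
element and generators of its group. We use the standard polynomial
time algorithms for permutation groups~\cite{Seress}. They compute
orbits, pointwise stabilizers, and the subcoset of a coset that maps
given points to given points, and they keep generating sets small. If a
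union of cosets $U_i\sigma_i$ is known to be a coset, then it equals
$U\sigma_1$, where $U$ is generated by all $U_i$ and
$\sigma_i\sigma_1^{-1}$.

For every interval $I$ with $|I|\ge2$, fix the first pair $(F,F^+)$ as
in Lemma~\ref{lem:lattice}(iii). We call it the \emph{cut} of~$I$ and
put $I^-=[0_I,F]$ and $I^+=[F^+,1_I]$. Define a flag $w(I)$ of~$I$ by
$w(I)=w(I^-)\cup w(I^+)$, with $w(I)=I$ if $|I|=1$. We order $\Gamma$
by comparing lexicographically the values on $w(L)$, listed from bottom
to top. This is a total order by Lemma~\ref{lem:lattice}(i).

Two of our algorithms lead to a recurrence of the form
\begin{equation}\label{eq:rec}
  T(s)\le\kappa\,s^4\,T(\lfloor\sqrt s\rfloor)\qquad(s\ge2)
\end{equation}
with an absolute constant $\kappa\ge1$. It has depth at most
$1+\log_2\log_2s$, and $s^4s^2s^1\cdots\le s^8$. Therefore
$T(s)=\cO(s^9)\,T(1)$.

\begin{lemma}\label{lem:min}
Given a coset $\Lambda\subseteq\Gamma$ and a subgroup $H\le\Gamma$, one
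can compute in polynomial time the least element $\mu$ of $\Lambda H$
and the coset $\{h\in H:\mu h\in\Lambda\}$.
\end{lemma}

\begin{proof}
Say that a coset $\Theta\subseteq\Gamma\times\Gamma$ \emph{fits} an
interval~$I$ if there are intervals $J$ and $J'$ with $\beta J=I$ and
$\alpha J=J'$ for all $(\alpha,\beta)\in\Theta$. In this case let
$M(\Theta,I)$ be the set of those $(\alpha,\beta)\in\Theta$ for which
the list of values of $\alpha\beta^{-1}$ on $w(I)$ is
lexicographically least.

This set is a coset. Indeed, write $\Theta=(\alpha,\beta)D$ with
$(\alpha,\beta)\in M(\Theta,I)$. Both coordinates of the group~$D$
leave $J$ invariant, and Lemma~\ref{lem:lattice}(i) gives
\[
  M(\Theta,I)=(\alpha,\beta)\,\{(g,h)\in D: g|_J=h|_J\}.
\]

We compute it recursively. If $|I|=1$, it equals~$\Theta$. Otherwise
let $s=|I|$ and let $(F,F^+)$ be the cut of~$I$. Partition $\Theta$
according to the values of $\beta^{-1}$ and $\alpha\beta^{-1}$ at $F$
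and~$F^+$. There are at most $s^4$ parts. Each part $\Theta'$ is a
coset, and it fits $I^-$ and $I^+$, as do its subcosets. Moreover,
\[
  M(\Theta',I)=M\bigl(M(\Theta',I^-),I^+\bigr).
\]
Finally, $M(\Theta,I)$ is the union of those $M(\Theta',I)$ whose list
is least. The number of standard operations satisfies~\eqref{eq:rec}.

The coset $\Lambda\times H$ fits~$L$, and $M(\Lambda\times H,L)$
consists of the pairs $(\mu h,h)$ with $h\in H$ and $\mu h\in\Lambda$.
\end{proof}

\topic{Canonizing words}
A \emph{word} is a map $u$ from a subset of~$\Omega$, its domain, to
$\{0,1,2\}$. The group acts by $(\gamma u)(\gamma\omega)=u(\omega)$.
Words with the same domain are compared lexicographically.

Let $H\le\Gamma$ permute a family $\cB$ of disjoint nonempty subsets
of~$\Omega$. We call its members \emph{blocks} and order them by their
first elements. An \emph{$(H,\cB)$-canonizer} is a map $c$, defined on
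all words whose domain is a block, such that
\[
  c(u)\in Hu\qquad\text{and}\qquad c(hu)=c(u)\quad(h\in H).
\]
The \emph{certificate} of $u$ is the coset
$\Lambda_c(u)=\{h\in H:hu=c(u)\}$. The \emph{$c$-table} of a word $z$
on $\bigcup\cB$ is the list of the certificates of the words $z|_B$ for
$B\in\cB$. Since $\Lambda_c(hu)=\Lambda_c(u)h^{-1}$, the table of $z$
yields the table of $hz$ for every $h\in H$. We refer to this as
\emph{translation}.

Every canonizer below is defined in terms of groups, blocks, and the
numberings only. None depends on the generators used to store a group.
We measure time in \emph{steps}. A step is a fixed polynomial in
$|L|+|\Omega|$, large enough for one call of Lemma~\ref{lem:min} and a
bounded number of standard operations. Translation takes one step per
block, and so do the following two constructions.

\smallskip
\emph{Restriction.} Let $c$ be an $(H,\cB)$-canonizer, and let
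$H'\le H$ permute $\cB'\subseteq\cB$. Put $c'(u)=\mu^{-1}c(u)$, where
$\mu$ is the least element of $\Lambda_c(u)H'$. Then $c'(u)\in H'u$.
Neither $c(u)$ nor $\Lambda_c(u)H'$ changes when $u$ is moved by~$H'$.
So $c'$ is an $(H',\cB')$-canonizer. Its certificate is
$\{h\in H':\mu h\in\Lambda_c(u)\}$, which Lemma~\ref{lem:min} computes.

\smallskip
\emph{Union.} Let $c$ be an $(H,\cB)$-canonizer, where each of the
blocks $W_1,\dots,W_r$ is $H$-invariant, and let $z$ be a word on
$W=\bigcup W_i$. Start with $H_0=H$ and $z_0=z$. For $i=1,\dots,r$,
restrict $c$ to $H_{i-1}$, let $H_ih_i$ be the resulting certificate of
$z_{i-1}|_{W_i}$, and put $z_i=h_iz_{i-1}$. Here $H_i$ is the
stabilizer of $z_i|_{W_i}$ in $H_{i-1}$. The orbit $H_iz_i$ consists of
the words in $H_{i-1}z_{i-1}$ that agree with $z_i$ on~$W_i$. By
induction, $H_i$ and $H_iz_i$ depend only on the orbit~$Hz$. As $H_r$
is the stabilizer of $z_r$ in~$H$, the map $z\mapsto z_r$ is an
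$(H,\{W\})$-canonizer, with certificate $H_rh_r\cdots h_1$.

\smallskip
For a normal subgroup $K$ of~$H$, let $\cB/K$ be the family obtained by
merging each $K$-orbit of blocks into one set. It is again permuted
by~$H$. The next lemma is the heart of the algorithm.

\begin{lemma}\label{lem:merge}
Let $H\le\Gamma$ permute a family $\cB$ of $b$ blocks and leave
invariant an interval $I$ with at most $s$ elements. Let
$K\trianglelefteq H$, and suppose that
\begin{equation}\label{eq:hyp}
  \text{every element of $K$ that fixes $I$ pointwise maps each block
  to itself.}
\end{equation}
Then every $(H,\cB)$-canonizer $c$ determines an $(H,\cB/K)$-canonizer
$c'$ such that the $c'$-table of a word can be computed from its
$c$-table in $T(s)\,b$ steps, where $T(s)=\cO(s^9)$.
\end{lemma}

\begin{proof}
We use induction on~$s$. If $|I|=1$, then $\cB/K=\cB$
by~\eqref{eq:hyp}, and we take $c'=c$ and $T(1)=1$. Otherwise let
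$(F,F^+)$ be the cut of~$I$, let $H_1$ be the stabilizer of $F$ and
$F^+$ in~$H$, and put $K_1=K\cap H_1$. The indices $|H:H_1|$ and
$|K:K_1|$ are at most $s^2$, and $H_1$ leaves $I^-$ and $I^+$
invariant. Put $t=T(\lfloor\sqrt s\rfloor)$.

\smallskip
\emph{Claim.} Let $G\le H_1$ permute a family $\cC$ of blocks, let
$N\trianglelefteq G$, and suppose that $N$ and $\cC$
satisfy~\eqref{eq:hyp}. Then a $(G,\cC)$-canonizer determines a
$(G,\cC/N)$-canonizer, and tables are converted in $\cO(t\,|\cC|)$
steps.

Let $N'$ be the pointwise stabilizer of $I^-$ in~$N$. It is normal
in~$G$. An element of $N'$ that fixes $I^+$ pointwise fixes a flag
of~$I$, hence all of~$I$, hence every member of~$\cC$. So the induction
hypothesis applies to $(G,\cC,N',I^+)$ and gives a
$(G,\cC/N')$-canonizer. It also applies to $(G,\cC/N',N,I^-)$, because
$N'$ maps each member of $\cC/N'$ to itself. This proves the claim.

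\smallskip
We now define $c'$ in three stages.

\emph{Stage 1.} Restrict $c$ to $H_1$ and apply the claim with $G=H_1$
and $N=K_1$. This gives an $(H_1,\cB/K_1)$-canonizer~$c_1$.

\emph{Stage 2.} For $B\in\cB$, let $O_B$ be the member of $\cB/K$ that
contains~$B$. Let $\cC_B$ be the family of the members of $\cB/K_1$
inside~$O_B$. Then
\[
  |\cC_B|\le|K:K_1|\le s^2 .
\]
The stabilizer $G_B$ of the block $B$ in $H_1$ leaves $O_B$ invariant
and permutes~$\cC_B$.

Suppose that $g\in G_B$ fixes $I$ pointwise, and let $k\in K$. The
commutator $k^{-1}gkg^{-1}$ lies in~$K$ and fixes $I$ pointwise, so it
maps $B$ to itself by~\eqref{eq:hyp}. Therefore
\[
  gkB=k\,(k^{-1}gkg^{-1})\,gB=kB .
\]
Thus $g$ maps every block in $O_B$, and hence every member of $\cC_B$,
to itself. We may therefore restrict $c_1$ to $(G_B,\cC_B)$ and apply
the claim with $G=N=G_B$. The members of $\cC_B/G_B$ are
$G_B$-invariant, so the union construction gives a
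$(G_B,\{O_B\})$-canonizer~$c_B$. One certificate of $c_B$ is obtained
from a $c_1$-table in $\cO(ts^2)$ steps.

\emph{Stage 3.} Let $u$ be a word with domain $O\in\cB/K$. The blocks
of $\cB$ inside $O$ lie in a single $H$-orbit. Let $B$ be the first
block of that orbit, and define
\[
  c'(u)=\min\{c_B(v): v\in Hu,\ v\text{ has domain }O_B\}.
\]
This word lies in $Hu$ and depends only on~$Hu$. So $c'$ is an
$(H,\cB/K)$-canonizer.

\smallskip
It remains to compute the $c'$-table of a word~$z$. Choose
representatives $\sigma_j$ of the at most $s^2$ right cosets of $H_1$
in~$H$. By translation and Stage~1, compute the $c_1$-table of each
$\sigma_jz$. This takes $\cO(ts^2b)$ steps in total. From now on, the
$c_1$-table of $hz$ is available by translation for every $h\in H$.

Let $O\in\cB/K$ consist of $b_O$ blocks of~$\cB$, put $u=z|_O$, and let
$B$ be as in Stage~3. The set $\{h\in H:hO=O_B\}$ is a union of right
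cosets $G_Bh_1,\dots,G_Bh_q$. Such a coset is determined by the triple
$(h^{-1}F,h^{-1}F^+,h^{-1}B)$, whose last entry is a block inside~$O$.
Hence $q\le s^2b_O$, and the $h_i$ are found by trying all triples.

By Stage~2, the certificate of $h_iu=(h_iz)|_{O_B}$ under $c_B$ costs
$\cO(ts^2)$ steps. Now $c'(u)$ is the least of the words $c_B(h_iu)$,
and
\[
  \Lambda_{c'}(u)=\bigcup_{i:\ c_B(h_iu)=c'(u)}\Lambda_{c_B}(h_iu)\,h_i .
\]
The inclusion from right to left is clear. Conversely, if $hu=c'(u)$,
then $h=gh_i$ for some $i$ and some $g\in G_B$. This gives
$c_B(h_iu)=c_B(c'(u))=c'(u)$ and $g\in\Lambda_{c_B}(h_iu)$.

Summing over all $O$ gives $\cO(ts^4b)$ steps. So $T$ can be chosen to
satisfy~\eqref{eq:rec}.
\end{proof}

\begin{proposition}\label{prop:words}
There is a $(\Gamma,\{\Omega\})$-canonizer, depending only on $L$,
$\Gamma$, and the action on~$\Omega$, whose certificates can be
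computed in time polynomial in $|L|+|\Omega|$.
\end{proposition}

\begin{proof}
Let $\cB$ consist of the one-element subsets of~$\Omega$. Moving a
point to the first point of its orbit defines a
$(\Gamma,\cB)$-canonizer, and its tables are found by standard
operations. Apply Lemma~\ref{lem:merge} with $H=K=\Gamma$ and $I=L$.
Condition~\eqref{eq:hyp} holds because only the identity fixes $L$
pointwise. The members of $\cB/\Gamma$ are $\Gamma$-invariant, so the
union construction finishes the proof.
\end{proof}

\topic{From a facet to the whole lattice}
An automorphism that preserves a facet is determined by its action on
that facet. We can therefore start from a facet that is already
canonized and add the other faces in rounds. Each round needs one call
of Proposition~\ref{prop:words}.

\begin{proposition}\label{prop:extend}
Let $L$ be a polytope-like lattice and let $F\lessdot 1_L$. Suppose we
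are given a lattice $C$ on $\{1,\dots,|[0_L,F]|\}$ isomorphic to
$[0_L,F]$, and the coset of all isomorphisms $[0_L,F]\to C$. Then one
can compute in polynomial time
\begin{enumerate}[(i)]
\item a lattice $C'$ on $\{1,\dots,|L|\}$ that has $C$ as a lower
  interval, is isomorphic to~$L$, and depends only on $C$ and on the
  isomorphism type of the pair $(L,F)$, and
\item the coset of all isomorphisms $L\to C'$ that map $F$ to~$1_C$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $S_0=[0_L,F]\cup\{1_L\}$. Let $S_{t+1}$ consist of $S_t$ and all
$\delta(A,X,B)$ with $A\lessdot X\lessdot B$ in~$S_t$, where covers
always refer to~$L$. By Lemma~\ref{lem:lattice}(i), $S_t=L$ for
$t=|L|$.

View $S_t$ as a digraph whose arcs are the covers. Label each node by
the least~$r$ for which it lies in~$S_r$, and require isomorphisms to
preserve labels. An isomorphism defined on $S_t$ is determined by its
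restriction to $[0_L,F]$. Indeed, $1_L$ is the only sink of~$S_0$, and
$\delta(A,X,B)$ is the only node other than $X$ in the middle of a path
of length two from $A$ to~$B$.

For each $t$ we compute a labeled digraph $N_t$ on
$\{1,\dots,|S_t|\}$ isomorphic to~$S_t$, and the coset $\Lambda_t$ of
all isomorphisms $S_t\to N_t$. The digraph $N_t$ will depend only on
$C$ and the type of $(L,F)$. We let $N_0$ be the Hasse diagram of $C$
with a new top element, so that $\Lambda_0$ is given by the input.

Suppose that $N_t$ and $\Lambda_t$ are known. We have
$\Lambda_t=\Gamma\varphi$ for any $\varphi\in\Lambda_t$, where
$\Gamma=\Aut(N_t)$. By the preceding observation, restriction
identifies $\Gamma$ with a subgroup of $\Aut(C)$. Let $Y$ consist of
the nodes of $N_t$ and its directed paths of length two, numbered
lexicographically. Then $\Gamma$ acts on $\Omega=Y\times Y$.

Every $\varphi\in\Lambda_t$ defines a surjection
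$\pi_\varphi\colon Y\to S_{t+1}$ by
\[
  \pi_\varphi(i)=\varphi^{-1}i,\qquad
  \pi_\varphi(i,j,k)=\delta(\varphi^{-1}i,\varphi^{-1}j,\varphi^{-1}k).
\]
It also defines a word $z_\varphi$ on~$\Omega$, namely
\[
  z_\varphi(y,y')=
  \begin{cases}
    1&\text{if }\pi_\varphi(y)=\pi_\varphi(y'),\\
    2&\text{if }\pi_\varphi(y)\lessdot\pi_\varphi(y'),\\
    0&\text{otherwise.}
  \end{cases}
\]
For $\gamma\in\Gamma$ we have
$\pi_{\gamma\varphi}=\pi_\varphi\gamma^{-1}$, and hence
$z_{\gamma\varphi}=\gamma z_\varphi$. So the words $z_\varphi$ form one
$\Gamma$-orbit, which depends only on $N_t$ and the type of $(L,F)$.
Proposition~\ref{prop:words}, applied to the lattice~$C$, gives a
canonical word $z^*$ in this orbit. From the certificate we obtain the
coset
\[
  \Lambda^*=\{\varphi\in\Lambda_t:z_\varphi=z^*\}.
\]

We read $N_{t+1}$ off the word~$z^*$. Its nodes are the classes of the
equivalence relation $z^*(y,y')=1$ on~$Y$, and its arcs are given by
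$z^*(y,y')=2$. A class that contains a node of $N_t$ keeps the number
and the label of that node. The other classes get the label $t+1$ and
are numbered in the order of their first elements. Each
$\varphi\in\Lambda^*$ extends to an isomorphism $S_{t+1}\to N_{t+1}$,
which sends $\pi_\varphi(y)$ to the class of~$y$.

There are no other isomorphisms. To see this, let
$\psi\colon S_{t+1}\to N_{t+1}$ be one, and let $\varphi\in\Lambda_t$
be its restriction to~$S_t$. In $N_{t+1}$, the class of a path
$(i,j,k)$ is the only node other than $j$ in the middle of a path of
length two from $i$ to~$k$. Hence $\psi$ sends $\pi_\varphi(y)$ to the
class of~$y$ for every $y\in Y$, and this means that $z_\varphi=z^*$.
Thus $\Lambda^*$ yields $\Lambda_{t+1}$.

For $t=|L|$, the digraph $N_t$ is the Hasse diagram of a lattice~$C'$.
Every automorphism of $L$ that fixes $F$ preserves the labels, so
$\Lambda_t$ is the coset in~(ii). There are $|L|$ rounds, and in each
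of them $|\Omega|=\cO(|L|^4)$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
There is a deterministic polynomial time algorithm that computes, for
every polytope-like lattice~$L$, a canonical form $C(L)$ and the coset
of all isomorphisms $L\to C(L)$. In particular, this holds for the face
lattices of convex polytopes of all dimensions.
\end{theorem}

\begin{proof}
We compute these data for all intervals $L_X=[0_L,X]$, in the order of
the rank of~$X$. The case $X=0_L$ is trivial. For $X>0_L$ and each
$F\lessdot X$, apply Proposition~\ref{prop:extend} to $(L_X,F)$ and
$C(L_F)$. Let $C(L_X)$ be the resulting lattice whose order relation
has the lexicographically least matrix. By induction, it depends only
on the isomorphism type of~$L_X$.

Take the union of the computed cosets over all $F$ that attain this
minimum. It is a nonempty set of isomorphisms $L_X\to C(L_X)$. If
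$\varphi$ lies in the coset for~$F$ and $\alpha\in\Aut(L_X)$, then
$\alpha^{-1}F$ attains the minimum too, and $\varphi\alpha$ lies in its
coset. So the union consists of all isomorphisms. Altogether,
Proposition~\ref{prop:extend} is called at most $|L|^2$ times.
\end{proof}

The face lattice can be computed from the incidences in time polynomial
in~$f$~\cite{KP}. A simple $d$-polytope has at most $2^dn+1$ faces, and
a simplicial one has at most $2^dm+1$. This gives the following
consequences.

\begin{corollary}\label{cor:main}
For polytopes given by their face lattices or by their vertex-facet
incidences, one can decide combinatorial isomorphism and self-duality,
and compute generators of the combinatorial automorphism group, in time
$f^{\cO(1)}$. This is $2^{\cO(d)}n^{\cO(1)}$ for simple polytopes and
$2^{\cO(d)}m^{\cO(1)}$ for simplicial polytopes.
\end{corollary}

\topic{An explicit bound for incidences}
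Corollary~\ref{cor:main} gives the bound $\min\{n,m\}^{\cO(d)}$, but
with a large constant in the exponent. For small~$d$, an elementary
method is better. Like the algorithm of~\cite{KS}, it tries all images
of one flag. We count the flags more carefully, and we test each image
without visiting the other flags.

\begin{theorem}\label{thm:inc}
Combinatorial isomorphism of $d$-polytopes given by their vertex-facet
incidences can be decided in time
\[
  d^{\lceil d/2\rceil}\cdot\min\{n,m\}^{\lfloor d/2\rfloor}
  \cdot(n+m)^{\cO(1)},
\]
where the implied constant is absolute.
\end{theorem}

\begin{proof}
We may assume that the two polytopes $P$ and $Q$ have the same
parameters $d\ge2$, $n$, and~$m$. By duality we may assume $n\le m$.

Triangulate the boundary complex of $Q$ without new vertices. By the
upper bound theorem for simplicial spheres~\cite{Stanley}, the
triangulation has at most as many facets as the cyclic $d$-polytope
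with $n$ vertices, hence at most $2\binom{n}{\lfloor d/2\rfloor}$.
Every chain $F_0\subset\dots\subset F_{d-1}$ of nonempty proper faces
of~$Q$ contains a chain of simplices $\tau_i\subseteq F_i$ with
$\dim\tau_i=i$. The latter chain determines the former, since $F_i$ is
the smallest face containing~$\tau_i$. So the number of flags of~$Q$ is
at most
\[
  2\,d!\binom{n}{\lfloor d/2\rfloor}
  \le 2\,d^{\lceil d/2\rceil}n^{\lfloor d/2\rfloor}.
\]

Represent faces by their vertex sets. The facets of a face are the
maximal ones among its proper intersections with facets of the
polytope. Hence joins and values of $\delta$ can be computed in
polynomial time, and the flags can be listed in polynomial time per
flag.

Fix a flag $\Phi$ of~$P$, and let $\Psi$ be a flag of~$Q$. Supposing
that some isomorphism $\gamma$ maps $\Phi$ to~$\Psi$, we compute
$\gamma$ on the vertices in polynomial time. Call a face of $P$
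\emph{settled} if the images of all its vertices are known. The image
of such a face is the join of these images. At the start, the vertex in
$\Phi$ is settled.

As long as $P$ is not settled, let $Y$ be the smallest unsettled face
in~$\Phi$. Its image is known, and it has a settled facet. If
$\dim Y\ge1$, then $Y$ also has an unsettled facet. By connectedness,
some settled facet $X$ and some unsettled facet $Y'$ of~$Y$ meet in a
ridge $A$ of~$Y$. Then $\gamma Y'=\delta(\gamma A,\gamma X,\gamma Y)$.
So $Y'$ is again an unsettled face with a known image and a settled
facet, namely~$A$. After at most $d$ repetitions we reach dimension
zero and learn the image of a new vertex.

We run this procedure for every~$\Psi$, discarding $\Psi$ if an
operation in $Q$ is undefined. We accept if one of the resulting vertex
maps is an isomorphism of the incidences.
\end{proof}

\section{Conclusions}

Table~\ref{tab} shows the classification of~\cite{KS} with its five
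open entries filled in. In particular, isomorphism of face lattices is
not graph isomorphism complete unless graph isomorphism itself can be
decided in polynomial time. Theorem~\ref{thm:main} does not need a
realization of the input lattice. It applies to all finite abstract
polytopes that are lattices, for example to triangulations of connected
closed manifolds of any dimension, with a top element adjoined.

\begin{table}[ht]
\centering
\caption{Isomorphism problems for polytopes. Bold entries are proved in
this paper, and GI stands for graph isomorphism.}\label{tab}
\smallskip
\begin{tabular}{@{}llccc@{}}\toprule
 & & graphs & incidences & face lattices\\ \midrule
fixed $d\ge4$ & simplicial & \textbf{GI complete} & polynomial & polynomial\\
 & simple & polynomial & polynomial & polynomial\\
 & arbitrary & \textbf{GI complete} & polynomial & polynomial\\ \addlinespace
unbounded $d$ & simplicial & GI complete & GI complete & \textbf{polynomial}\\
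 & simple & GI complete & GI complete & \textbf{polynomial}\\
 & arbitrary & GI complete & GI complete & \textbf{polynomial}\\ \bottomrule
\end{tabular}
\end{table}

We have not tried to optimize the exponent in Theorem~\ref{thm:main},
and the algorithm is not meant for practical use.

One natural strengthening remains open. We do not know whether
isomorphism of arbitrary polytopes given by incidences can be decided
in time $g(d)\,(n+m)^{\cO(1)}$ for some function~$g$.
Corollary~\ref{cor:main} does not give this, because the join of $k$
polygons with $r$ vertices each has $d=3k-1$ and $n=m=kr$, but
$(2r+2)^k$ faces. Such an algorithm would have to avoid listing the
faces.

\end{document}
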